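\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\CE}{\operatorname{CE}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\iip}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{The optimal regularity of geodesics in discrete optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal regularity of geodesics for the transport metric of Maas, Mielke and Chow--Huang--Li--Zhou on a finite reversible Markov chain. The geodesic equations are singular where the density vanishes. Nevertheless, every geodesic, with arbitrary endpoints, is $C^1$ on the closed time interval and $C^2$ in its interior. The acceleration has local modulus of continuity $1/|\log h|$, and on every non-complete graph this modulus is attained. It follows that the entropy is locally $C^{1,1}$ along every geodesic, which is also optimal. The proof is a quantitative form of a one-sided variation argument that Caponi, Di Francesco and Radici introduced for the Follow-the-Leader metric.
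\end{abstract}

\maketitle

\section{Introduction}

Dynamical transport metrics on graphs are the discrete substitute for the quadratic Wasserstein distance. They were introduced in~\cite{Ma11,Mi11,CHLZ12}, on the model of the Benamou--Brenier formula~\cite{BB00}. Let $X$ be a finite set with at least two points. Let $Q_{xy}\ge0$, with $Q_{xx}=0$, be the rates of an irreducible Markov chain on $X$, reversible with respect to a probability measure $\pi$. We write $x\sim y$ if $Q_{xy}>0$, and set
\[
\PP\coloneqq\Big\{\rho\in[0,+\infty)^X:\sum_x\pi_x\rho_x=1\Big\},\qquad \PP_+\coloneqq\PP\cap(0,+\infty)^X.
\]
The distance between $\rho^0,\rho^1\in\PP$ is defined by
\begin{equation}\label{eq:W}
\W(\rho^0,\rho^1)^2\coloneqq\inf\int_0^1\frac12\sum_{x,y}\pi_xQ_{xy}\frac{V_{xy}^2}{\theta(\rho_x,\rho_y)}\,\dd t,\qquad \theta(\alpha,\beta)\coloneqq\int_0^1\alpha^\xi\beta^{1-\xi}\,\dd\xi.
\end{equation}
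The infimum runs over curves $\rho$ from $\rho^0$ to $\rho^1$ and antisymmetric fluxes $V$ such that $\dot\rho_x=\sum_yQ_{xy}V_{xy}$. The mobility $\theta$ is the \emph{logarithmic mean}. With this choice the Markov chain is the gradient flow of the entropy $\Ent(\rho)=\sum_x\pi_x\rho_x\log\rho_x$, in analogy with~\cite{JKO98}.

A \emph{geodesic} is a curve $\rho\colon[0,1]\to\PP$ with $\W(\rho(s),\rho(t))=|t-s|\,\W(\rho(0),\rho(1))$ for all $s,t$. Geodesics are basic objects of the theory, since the Ricci curvature of a Markov chain is defined by the convexity of the entropy along them~\cite{EM12,Mi13}. While a geodesic stays in $\PP_+$, it is smooth and solves the Hamiltonian system
\begin{equation}\label{eq:Ham}
\dot\rho_x=\sum_yQ_{xy}\,\theta(\rho_x,\rho_y)(\phi_x-\phi_y),\qquad
\dot\phi_x=-\frac12\sum_yQ_{xy}\,\partial_1\theta(\rho_x,\rho_y)(\phi_x-\phi_y)^2.
\end{equation}
However, the boundary of the simplex lies at finite distance. As $\rho_x\to0$ with $\rho_y>0$ fixed, the mobility vanishes like $1/|\log\rho_x|$, and its derivative blows up like $1/(\rho_x\log^2\rho_x)$. Moreover, several components may vanish together at unrelated rates. The regularity of a general geodesic therefore does not follow from~\eqref{eq:Ham}.

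Erbar and Maas~\cite{EM12} proved that geodesics exist between all pairs of densities. Having constant speed, they are Lipschitz curves in $\R^X$. The boundary cannot be ignored: Erbar, Maas and Wirth~\cite{EMW19} found large families of geodesics that are supported in a proper subgraph at all times. The work closest to ours is that of Gangbo, Li and Mou~\cite{GLM19}, who treat a general class of means. For the arithmetic mean, they give a geodesic between interior points that meets the boundary. Under a condition on the endpoints, which for the logarithmic mean amounts to strict positivity, they also characterize geodesics through a potential $\phi$ of locally bounded variation, whose derivative may have a singular part. This gives $\dot\rho\in\operatorname{BV}_{\mathrm{loc}}$, and the continuity of $\dot\rho$ in $(0,1)$ can also be deduced from it. To our knowledge, it has remained open whether the acceleration of a geodesic is locally bounded, or even a function.

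A related difficulty was recently overcome by Caponi, Di Francesco and Radici~\cite{CDR26} for the metric of the Follow-the-Leader traffic model, which degenerates at congested configurations. They prove that its geodesics are $C^1$. Away from congestion they use localized variations. At congestion they use variations that point into the admissible set, and these show that the momentum can only jump downwards. A downward jump at a contact time would push the curve through the constraint, so there is none.

In this paper we use that mechanism to settle the regularity problem for $\W$. For $x\in X$ we denote by
\[
M_x\coloneqq\max\{\rho_y: y=x\text{ or }y\sim x\}
\]
the largest density near $x$, and for $\delta\in(0,1/2)$ we set $I_\delta\coloneqq[\delta,1-\delta]$.

\begin{theorem}\label{thm:main}
There are constants $C$, depending only on $(X,Q,\pi)$, and $C_\delta$, depending also on $\delta$, such that every geodesic $\rho\colon[0,1]\to\PP$ has the following properties.
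\begin{enumerate}
\item[(i)] We have $\rho\in C^1([0,1];\PP)$, and
\[
|\dot\rho(t)-\dot\rho(s)|\le\frac{C}{\sqrt{\log(2/|t-s|)}}\quad\text{for all distinct }s,t\in[0,1].
\]
\item[(ii)] We have $\rho\in C^2((0,1);\PP)$. For all distinct $s,t\in I_\delta$ and all $x\in X$,
\[
|\ddot\rho(t)-\ddot\rho(s)|\le\frac{C_\delta}{\log(2/|t-s|)},\qquad |\ddot\rho_x(t)|\le\frac{C_\delta}{1+|\log\rho_x(t)|},
\]
where the last quotient is zero if $\rho_x(t)=0$.
\item[(iii)] The function $\Ent\circ\rho$ belongs to $C^{1,1}_{\mathrm{loc}}((0,1))$, and $|(\Ent\circ\rho)''|\le C_\delta$ a.e.\ in $I_\delta$.
\item[(iv)] There are non-increasing functions $\phi_x\colon(0,1)\to\R$ for which the first equation in~\eqref{eq:Ham} holds everywhere in $(0,1)$. Each $\phi_x$ is locally Lipschitz on $\{M_x>0\}$. On $\{\rho_x>0\}$ it is of class $C^1$ and satisfies the second equation in~\eqref{eq:Ham}.
\end{enumerate}
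\end{theorem}

None of the assertions (i)--(iii) can be improved in general.

\begin{theorem}\label{thm:sharp}
The following statements hold, for some $c>0$ and all small $h>0$.
\begin{enumerate}
\item[(i)] If $|X|=2$, there is a geodesic with $|\dot\rho(h)-\dot\rho(0)|\ge c/\sqrt{\log(2/h)}$.
\item[(ii)] If the graph $(X,\sim)$ is not complete, there is a geodesic with endpoints in $\PP_+$ such that
\[
\sup_{|t-1/2|\le h}|\ddot\rho(t)-\ddot\rho(1/2)|\ge\frac{c}{\log(2/h)}.
\]
In particular, it does not belong to $C^{2,\gamma}_{\mathrm{loc}}((0,1))$ for any $\gamma>0$.
\item[(iii)] If $|X|\ge3$ and some vertex has exactly one neighbor, there is a geodesic along which the entropy is not twice differentiable at $t=1/2$.
\end{enumerate}
\end{theorem}

For comparison, shortest paths around a smooth obstacle in a Riemannian manifold are in general only $C^{1,1}$, see~\cite{ABB87}. Thus the singular boundary of $(\PP,\W)$ produces \emph{more} regularity than a smooth one. In Theorem~\ref{thm:main}(iii), the lower bound on the second derivative also follows from the semiconvexity of the entropy~\cite{Mi13,EM12}. The new information is the upper bound.

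Part~(i) of Theorem~\ref{thm:main} is a direct adaptation of the localized variations of~\cite{CDR26}. The main result is part~(ii). As in~\cite{CDR26}, an inward variation bounds the total variation of the monotone momenta $\phi_x$. To reach second derivatives, we replace the exclusion of jumps by the estimate
\begin{equation}\label{eq:key_intro}
\sqrt{M_x}\,|\dot\phi_x|\le C_\delta\quad\text{in }I_\delta.
\end{equation}
We show that a faster drop of $\phi_x$ would make $\rho_x$ concave for long enough to become negative. In~\cite{CDR26} the interaction between particles is handled by induction along their order, which has no counterpart on a graph. Here the weight $\sqrt{M_x}$ takes its place. At a vertex where the left-hand side of~\eqref{eq:key_intro} is maximal and large, the variation of the neighboring momenta turns out to be negligible. The proof uses the specific asymptotics of the logarithmic mean, and we make no claim for other means.

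Section~\ref{sec:prelim} collects the properties of $\theta$ and $\W$ and proves the first-order regularity. Section~\ref{sec:pen} approximates a given geodesic by positive minimizers of a penalized action and carries out the inward variation. Section~\ref{sec:key} proves~\eqref{eq:key_intro} for these minimizers. In Section~\ref{sec:limit} we remove the penalization and prove the two theorems.

\section{Framework and preliminary results}\label{sec:prelim}

\subsection{The logarithmic mean and the transport distance}

The letters $c,C$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $(X,Q,\pi)$. We write $F\asymp G$ if $cG\le F\le CG$. Every $\rho\in\PP$ satisfies $\rho_x\le R\coloneqq1/\min_y\pi_y$, and we set
\[
\lambda(\alpha)\coloneqq2+\log(R/\alpha)\quad\text{for }\alpha\in(0,R],\qquad\lambda(0)\coloneqq+\infty.
\]
Note that $\alpha^\gamma\lambda(\alpha)$ is bounded on $(0,R]$ for every $\gamma>0$.

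The mean $\theta$ is symmetric, concave, $1$-homogeneous and non-decreasing in each variable. Its derivative is
\[
\partial_1\theta(\alpha,\beta)=a(\beta/\alpha),\qquad a(q)\coloneqq\int_0^1\xi\,q^{1-\xi}\,\dd\xi.
\]
The function $a$ is continuous and increasing on $[0,+\infty)$, with $a(0)=0$ and $a(1)=1/2$. Moreover,
\begin{equation}\label{eq:a}
qa'(q)\le a(q),\qquad a(q/2)\ge a(q)/2\qquad\text{for all }q>0.
\end{equation}
Concavity and homogeneity give, for $\alpha,\beta>0$ and $\alpha',\beta'\ge0$,
\begin{equation}\label{eq:tangent}
\theta(\alpha',\beta')\le\alpha'a(\beta/\alpha)+\beta'a(\alpha/\beta),\quad\text{with equality if }(\alpha',\beta')=(\alpha,\beta).
\end{equation}
In particular, $0\le\alpha\,\partial_1\theta\le\theta$. For $q=\exp(u)\ge1$, the numbers $\theta(1,q)/q$, $a(q)/q$ and $a(1/q)$ are the integrals of $\exp(-\xi u)$ over $(0,1)$ against $1$, $\xi$ and $1-\xi$, respectively. Hence
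\begin{equation}\label{eq:asymp}
\theta(1,q)\asymp\frac{q}{2+\log q},\qquad a(q)\asymp\frac{q}{(2+\log q)^2},\qquad a(1/q)\asymp\frac1{2+\log q}\qquad\text{for all }q\ge1.
\end{equation}

Given $\rho\in\PP$ and $x\sim y$, we write $\theta_{xy}\coloneqq\theta(\rho_x,\rho_y)$ and $m_{xy}\coloneqq\min\{\rho_x,\rho_y\}$. If $\rho\in\PP_+$, we also set
\[
a_{xy}\coloneqq a\Big(\frac{\rho_y}{\rho_x}\Big),\qquad
\omega_{xy}\coloneqq\frac{\sqrt{\max\{\rho_x,\rho_y\}}}{2+|\log(\rho_y/\rho_x)|},\qquad
L_x\coloneqq2+\log\frac{M_x}{\rho_x},\qquad\Omega_x\coloneqq\frac{\sqrt{M_x}}{L_x}.
\]

\begin{lemma}\label{lem:weights}
For all $\rho\in\PP_+$ and $x\sim y$ we have
\begin{align}
\theta_{xy}&\asymp\sqrt{\max\{\rho_x,\rho_y\}}\;\omega_{xy},& \omega_{xy}&\le\Omega_x\le\frac{\sqrt R}{\lambda(\rho_x)},\label{eq:w1}\\
\theta_{xy}^2&\le C\rho_xM_xa_{xy},& a_{xy}&\le\frac{CM_x}{\rho_xL_x^2}.\label{eq:w2}
\end{align}
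If in addition $\rho_x\le\rho_y$, then
\begin{equation}\label{eq:w3}
\sqrt{\rho_xa_{xy}}\le C\omega_{xy},\qquad\sqrt{\rho_y}\,a_{yx}\le C\omega_{xy}.
\end{equation}
\end{lemma}

\begin{proof}
The function $F(\beta)=\sqrt\beta/(2+\log(\beta/\rho_x))$ is non-decreasing for $\beta\ge\rho_x$. Thus $\omega_{xy}\le F(\max\{\rho_x,\rho_y\})\le F(M_x)\le F(R)$, which is the second part of~\eqref{eq:w1}. The second part of~\eqref{eq:w2} follows from $a_{xy}\le a(M_x/\rho_x)$ and~\eqref{eq:asymp}. Again by~\eqref{eq:asymp}, the quotient $\theta_{xy}^2/a_{xy}$ is at most $C\rho_x\rho_y$ if $\rho_x\le\rho_y$, and at most $C\rho_x^2$ otherwise. The remaining bounds are restatements of~\eqref{eq:asymp}.
\end{proof}

A \emph{flux} is an antisymmetric family $(V_{xy})_{x\sim y}$. We set $w_{xy}\coloneqq\pi_xQ_{xy}=w_{yx}$ and
\[
\ip{\phi,\rho}\coloneqq\sum_x\pi_x\phi_x\rho_x,\qquad\iip{U,V}\coloneqq\frac12\sum_{x,y}w_{xy}U_{xy}V_{xy},\qquad(\D V)_x\coloneqq\sum_yQ_{xy}V_{xy}.
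\]
The adjoint of $\D$ is $(\D^*\phi)_{xy}=\phi_x-\phi_y$. Since the graph is connected, the range of $\D$ consists of all functions with zero $\pi$-mean. The \emph{action} and the \emph{Hamiltonian} are
\[
\A(\rho,V)\coloneqq\frac12\sum_{x,y}w_{xy}\frac{V_{xy}^2}{\theta(\rho_x,\rho_y)},\qquad
H(\rho,\phi)\coloneqq\frac14\sum_{x,y}w_{xy}\,\theta(\rho_x,\rho_y)(\phi_x-\phi_y)^2,
\]
with $0/0=0$ and $V^2/0=+\infty$ for $V\ne0$. The action is convex and lower semicontinuous, and $\A(\rho,V)\ge c|V|^2$. By Young's inequality,
\begin{equation}\label{eq:young}
\iip{\D^*\phi,U}\le\gamma H(\sigma,\phi)+\frac1{2\gamma}\A(\sigma,U)\quad\text{for all }\gamma>0\text{ and }\sigma\in\PP.
\end{equation}

Let $\CE(\rho^0,\rho^1)$ be the set of pairs formed by a curve $\rho\in W^{1,2}((0,1);\PP)$ from $\rho^0$ to $\rho^1$ and a flux $V\in L^2$ with $\dot\rho=\D V$. Then~\eqref{eq:W} is the infimum of $\int_0^1\A\,\dd t$ over this set. We use the following facts from~\cite{Ma11} and~\cite[Section~2 and Theorem~3.2]{EM12}: $\W$ is a finite distance inducing the Euclidean topology on $\PP$, the infimum is attained, and the minimizing curves are geodesics. In particular, $\W$ is bounded. We shall also need the standard converse.

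\begin{lemma}\label{lem:flux}
For every geodesic $\rho$ there is a flux $V$ with $(\rho,V)\in\CE(\rho(0),\rho(1))$ and
\begin{equation}\label{eq:speed}
\A(\rho(t),V(t))=\W(\rho(0),\rho(1))^2\quad\text{for a.e.\ }t\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
Set $W\coloneqq\W(\rho(0),\rho(1))$. We join the points $\rho(j/n)$, $j=0,\dots,n$, by minimizers rescaled to time intervals of length $1/n$. The resulting pairs have total action $W^2$. A subsequence converges weakly in $W^{1,2}\times L^2$ to a pair $(\rho,V)$ with total action at most $W^2$. By the definition of $\W$, the action of this pair on any interval $[s,t]$ is at least $\W(\rho(s),\rho(t))^2/(t-s)=(t-s)W^2$. This proves~\eqref{eq:speed}.
\end{proof}

\subsection{First-order regularity of geodesics}

The next lemma joins an estimate in the non-degenerate region to a smallness bound near the degenerate one. It will be used twice.

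\begin{lemma}\label{lem:glue}
Let $I\subset[0,1]$ be an interval and let $B,\gamma>0$. Let $m\colon I\to[0,R]$ be $B$-Lipschitz. Assume that $F\colon I\to\R$ satisfies $|F|\le B\lambda(m)^{-\gamma}$ in $I$, and that on $\{m>0\}$ it is locally Lipschitz with $|\dot F|\le Bm^{-2}$ a.e. Then
\[
|F(t)-F(s)|\le C\big(\log(2/|t-s|)\big)^{-\gamma}\quad\text{for all distinct }s,t\in I,
\]
where $C$ depends only on $B$, $\gamma$ and $R$.
\end{lemma}

\begin{proof}
Let $h\coloneqq t-s>0$. If $m\ge h^{1/4}$ in $[s,t]$, then $|F(t)-F(s)|\le B\sqrt h$. Otherwise $m\le(1+B)h^{1/4}$ in $[s,t]$. Since $\lambda\ge2$, this implies $\lambda(m)\ge c\log(2/h)$ in $[s,t]$, and we bound $|F(t)|$ and $|F(s)|$ separately.
\end{proof}

\begin{proposition}\label{prop:C1}
Every geodesic satisfies assertion (i) of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $V$ be the flux of Lemma~\ref{lem:flux}. By~\eqref{eq:speed} and~\eqref{eq:asymp}, for all $x\sim y$,
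\begin{equation}\label{eq:Vsmall}
|V_{xy}|\le C\sqrt{\theta(m_{xy},R)}\le C\lambda(m_{xy})^{-1/2}\quad\text{a.e.\ in }(0,1).
\end{equation}
In particular, $\rho$ is $C$-Lipschitz. Fix $x\sim y$, and consider the open set $O\coloneqq\{t\in(0,1):m_{xy}(t)>0\}$. Given $\zeta\in C_c^\infty(O)$, we replace $\rho_x$, $\rho_y$ and $V_{xy}=-V_{yx}$ by
\[
\rho_x+\eta\zeta/\pi_x,\qquad\rho_y-\eta\zeta/\pi_y,\qquad V_{xy}+\eta\dot\zeta/w_{xy}.
\]
This is admissible for small $\eta$ of either sign. The terms of the action with zero mobility remain equal to zero. For the other terms, the logarithmic derivative of the mobility with respect to $\eta$ is at most $C|\zeta|/m_{xy}$ in absolute value, because $0\le\alpha\,\partial_1\theta\le\theta$. By~\eqref{eq:speed} we may differentiate under the integral sign, and minimality yields
\[
\Big|\int_O\frac{V_{xy}}{\theta_{xy}}\,\dot\zeta\,\dd t\Big|\le C\int_O\frac{|\zeta|}{m_{xy}}\,\dd t.
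\]
Hence $V_{xy}/\theta_{xy}$ has a locally Lipschitz representative in $O$, with derivative bounded by $C/m_{xy}$. Since $|\dot\theta_{xy}|\le C\theta_{xy}/m_{xy}$, the same is true for $V_{xy}$.

We choose this representative in $O$ and set $V_{xy}=0$ in $(0,1)\setminus O$, so that~\eqref{eq:Vsmall} holds everywhere. Lemma~\ref{lem:glue} with $\gamma=1/2$ shows that $V_{xy}$ extends to $[0,1]$ with the required modulus of continuity. We conclude by $\dot\rho=\D V$.
\end{proof}

\section{The penalized minimization problem}\label{sec:pen}

In this section we fix a geodesic $\rho^*$ with its flux $V^*$ from Lemma~\ref{lem:flux}, and we write $W\coloneqq\W(\rho^*(0),\rho^*(1))$. For $\varepsilon\in(0,1)$ we set $\hat\rho^\varepsilon\coloneqq(1-\varepsilon)\rho^*+\varepsilon\mathbf1$ and
\[
J_\varepsilon(\rho,V)\coloneqq\frac12\int_0^1\A(\rho,V)\,\dd t+P_\varepsilon(\rho),\qquad
P_\varepsilon(\rho)\coloneqq\frac12\int_0^1\sum_x\pi_x\Big(\frac{\varepsilon^3}{\rho_x^2}+(\rho_x-\rho_x^*)^2\Big)\dd t.
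\]
The first term of $P_\varepsilon$ keeps the curve off the boundary. The second selects the prescribed geodesic in the limit, as in the adapted penalty method of optimal control~\cite{Ba84}.

\begin{lemma}\label{lem:pen}
The functional $J_\varepsilon$ has a minimizer $(\rho^\varepsilon,V^\varepsilon)$ in $\CE(\hat\rho^\varepsilon(0),\hat\rho^\varepsilon(1))$. It satisfies $J_\varepsilon(\rho^\varepsilon,V^\varepsilon)\le C$ and $\rho^\varepsilon(t)\in\PP_+$ for all $t\in[0,1]$. As $\varepsilon\to0^+$, we have $\rho^\varepsilon\to\rho^*$ uniformly and $V^\varepsilon\to V^*$ weakly in $L^2$.
\end{lemma}

\begin{proof}
By convexity of the action, $J_\varepsilon(\hat\rho^\varepsilon,(1-\varepsilon)V^*)\le\frac12W^2+C\varepsilon$. The direct method gives a minimizer, bounded in $W^{1,2}\times L^2$ uniformly in $\varepsilon$. If $\rho_x^\varepsilon(t_0)=0$, then $\rho_x^\varepsilon(t)^2\le C|t-t_0|$, and $P_\varepsilon(\rho^\varepsilon)$ would be infinite.

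Next,
\[
P_\varepsilon(\rho^\varepsilon)\le\tfrac12W^2-\tfrac12\W(\hat\rho^\varepsilon(0),\hat\rho^\varepsilon(1))^2+C\varepsilon\to0.
\]
Thus $\rho^\varepsilon\to\rho^*$ in $L^2$, and hence uniformly. If $V$ is a weak limit point of $V^\varepsilon$, then $(\rho^*,V)$ minimizes the action by lower semicontinuity. For the fixed curve $\rho^*$, the action is strictly convex on the fluxes for which it is finite. Therefore $V=V^*$.
\end{proof}

We now omit the superscript $\varepsilon$. For $\rho\in\PP_+$ and $\phi\in\R^X$, we define
\[
\psi_{xy}\coloneqq\phi_x-\phi_y,\qquad e_x\coloneqq\frac12\sum_yQ_{xy}a_{xy}\psi_{xy}^2,\qquad b(\alpha)\coloneqq\frac{\varepsilon^3}{\alpha^3},\qquad k_x\coloneqq e_x+b(\rho_x).
\]
Both contributions to the force $k_x$ are non-negative. By~\eqref{eq:tangent},
\begin{equation}\label{eq:He}
H(\sigma,\phi)\le\ip{e,\sigma}\quad\text{for all }\sigma\in[0,+\infty)^X,\quad\text{with equality for }\sigma=\rho.
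\end{equation}

\begin{lemma}\label{lem:EL}
Let $(\rho,V)$ be the minimizer of Lemma~\ref{lem:pen}, and set $f\coloneqq\rho-\rho^*$. Then $\rho\in C^2([0,1];\PP_+)$, and there is $\phi\in C^1([0,1];\R^X)$ such that
\begin{equation}\label{eq:EL}
\dot\rho=\D V,\qquad V_{xy}=\theta_{xy}\psi_{xy},\qquad\dot\phi_x=-k_x+f_x.
\end{equation}
\end{lemma}

\begin{proof}
For the moment, define $\psi_{xy}\coloneqq V_{xy}/\theta_{xy}\in L^2$, and define $k\in L^1$ from $\psi$ as above. Let $U\in L^2$ be a flux with $\D\int_0^1U\,\dd t=0$, and set $\sigma(t)\coloneqq\int_0^t\D U\,\dd s$. Since $\rho$ is bounded away from zero, the variation in the direction $(\sigma,U)$ is admissible with both signs. It gives
\begin{equation}\label{eq:first}
\int_0^1\big(\iip{\psi,U}-\ip{k-f,\sigma}\big)\,\dd t=0.
\end{equation}
With $\chi(t)\coloneqq\int_0^t(f-k)\,\dd s$, an integration by parts turns this into $\int_0^1\iip{\psi-\D^*\chi,U}\,\dd t=0$. Hence $\psi-\D^*\chi$ is constant in time and orthogonal to $\ker\D$. It therefore equals $\D^*\chi^0$ for some $\chi^0\in\R^X$, and $\phi\coloneqq\chi+\chi^0$ satisfies~\eqref{eq:EL}. Since $\phi$ is continuous, the stated regularity follows from the equations.
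\end{proof}

We now use a variation that points into the simplex. This is the counterpart of the one-sided variations in~\cite[Section~2.2]{CDR26}.

\begin{proposition}\label{prop:BV}
For every $\delta\in(0,1/2)$ there is $\Lambda_\delta$, depending only on $\delta$ and $(X,Q,\pi)$, such that the solution in Lemma~\ref{lem:EL} satisfies
\[
\int_{I_\delta}k_x\,\dd t\le\Lambda_\delta,\qquad\sup_{I_\delta}|\psi_{xy}|\le\Lambda_\delta\qquad\text{for all }x\sim y.
\]
\end{proposition}

\begin{proof}
Choose a flux $U^0$ with $\D U^0=\mathbf1-\rho(0)$ and $|U^0|\le C$. For $t\in[0,1/2]$ we set
\[
\sigma(t)\coloneqq(1-4t^2)\rho(0)+4t^2\mathbf1,\qquad U(t)\coloneqq8tU^0.
\]
On $[1/2,1]$ we join $\mathbf1$ to $\rho(1)$ symmetrically. Then $(\sigma,U)\in\CE(\rho(0),\rho(1))$, and we have $\sigma_x\ge4\min\{t,1-t\}^2$ and $\A(\sigma,U)\le C$. Applying~\eqref{eq:first} to $(\sigma-\rho,U-V)$, we get
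\[
\int_0^1\ip{k,\sigma}\,\dd t=\int_0^1\big(\iip{\psi,U}-\A(\rho,V)+\ip{k,\rho}+\ip{f,\sigma-\rho}\big)\,\dd t.
\]
By~\eqref{eq:young} with $\gamma=1/2$ and by~\eqref{eq:He},
\[
\iip{\psi,U}\le\tfrac12\ip{k,\sigma}+\A(\sigma,U),\qquad\int_0^1\ip{k,\rho}\,\dd t\le\frac12\int_0^1\A(\rho,V)\,\dd t+2P_\varepsilon(\rho).
\]
Thus $\int_0^1\ip{k,\sigma}\,\dd t\le C$, which gives the first bound because $k\ge0$.

One of $a_{xy}$ and $a_{yx}$ is at least $1/2$, so $\psi_{xy}^2\le C(k_x+k_y)$. Also $|\dot\psi_{xy}|\le k_x+k_y+2R$. Hence $\psi_{xy}$ is bounded in $W^{1,1}(I_\delta)$, and the second bound follows.
\end{proof}

\section{The weighted estimate for the Euler--Lagrange system}\label{sec:key}

We now improve the integral bound on $k_x$ to a pointwise one. Throughout this section, $I$ is a compact interval of length at most $1$. The pair $(\rho,\phi)\in C^1(I;\PP_+\times\R^X)$ solves~\eqref{eq:EL} for some $\varepsilon\ge0$ and some continuous $f$, and
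\begin{equation}\label{eq:hyp}
\sup_I|f_x|\le R,\qquad\sup_I|\psi_{xy}|\le\Lambda,\qquad\int_Ik_x\,\dd t\le\Lambda\qquad\text{for all }x\sim y.
\end{equation}
Constants may now depend on $\Lambda$, but not on $\varepsilon$. We set
\[
g\coloneqq\max_x\sqrt{M_x}\,k_x.
\]
Differentiating the flux, we find
\begin{equation}\label{eq:Vdot}
\dot V_{xy}=\theta_{xy}(k_y-k_x+f_x-f_y)+a_{xy}\psi_{xy}\dot\rho_x+a_{yx}\psi_{xy}\dot\rho_y.
\end{equation}
The first lemma shows that $g$ controls every term of this identity.

\begin{lemma}\label{lem:point}
Let $K\ge1$. At every time at which $g\le K$, we have for all $x\sim y$
\begin{gather}
\dot\rho_x^2\le C\rho_xM_xk_x\le CK\rho_x,\qquad e_x\le CK^{2/3}\rho_x^{-1/3},\label{eq:p1}\\
|\dot V_{xy}|\le CK\omega_{xy},\qquad|\ddot\rho_x|\le CK\Omega_x\le\frac{CK}{\lambda(\rho_x)}.\label{eq:p2}
\end{gather}
If moreover $\rho_x\le\rho_y$, then
\begin{equation}\label{eq:p3}
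|a_{xy}\psi_{xy}\dot\rho_x|\le C\omega_{xy}\sqrt{k_x\dot\rho_x^2/\rho_x},\qquad|a_{yx}\psi_{xy}\dot\rho_y|\le C\sqrt K\,\omega_{xy}.
\end{equation}
\end{lemma}

\begin{proof}
By definition, $a_{xy}\psi_{xy}^2\le Ck_x$. Together with~\eqref{eq:w2}, this gives $V_{xy}^2\le C\rho_xM_xk_x$, and hence the bound on $\dot\rho_x$. By~\eqref{eq:w2} and~\eqref{eq:hyp} we have $e_x\le CM_x/\rho_x$, while $e_x^2\le K^2/M_x$. Multiplying the last two inequalities completes the proof of~\eqref{eq:p1}.

The first bound in~\eqref{eq:p3} follows from $a_{xy}|\psi_{xy}|\le C\sqrt{a_{xy}k_x}$ and~\eqref{eq:w3}. The second follows from~\eqref{eq:hyp}, \eqref{eq:p1} and~\eqref{eq:w3}.

To bound $\dot V_{xy}$, we may assume $\rho_x\le\rho_y$ by antisymmetry. Then $k_x,k_y\le K/\sqrt{\rho_y}$ and $\theta_{xy}\le C\sqrt{\rho_y}\,\omega_{xy}$. So the first term of~\eqref{eq:Vdot} is bounded by $CK\omega_{xy}$. The other two obey the same bound, by~\eqref{eq:p3} and~\eqref{eq:p1}. Summing over $y$ and using~\eqref{eq:w1}, we obtain the bound on $\ddot\rho_x$.
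\end{proof}

The sign constraint on $\rho$ enters through the following local form of Glaeser's inequality~\cite{Gl63}.

\begin{lemma}\label{lem:glaeser}
Let $r,A>0$ and $h\coloneqq\sqrt{r/A}$. Let $u\in C^2([t-h,t+h])$ be non-negative with $u(t)=r$, and assume that $\ddot u\le A$ wherever $u\le r$. Then $\dot u(t)^2\le4Ar$.
\end{lemma}

\begin{proof}
Otherwise, after a reflection, $\dot u(t)<-2Ah$. A continuity argument then gives $u\le r$ and $\dot u<-Ah$ in $[t,t+h]$. Hence $u(t+h)<r-Ah^2=0$, which is impossible.
\end{proof}

The next proposition is the main estimate of the paper. Its first step is the usual point selection from the theory of universal bounds; see, for example,~\cite{PQS07}.

\begin{proposition}\label{prop:key}
There is a constant $C$, depending only on $(X,Q,\pi)$ and $\Lambda$, such that
\[
\operatorname{dist}(t,\partial I)^2\,g(t)\le C\quad\text{for all }t\in I.
\]
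\end{proposition}

\begin{proof}
Assume by contradiction that there is a sequence of solutions satisfying~\eqref{eq:hyp}, with varying $I$, $\varepsilon$ and $f$, for which
\[
N^2\coloneqq\max_{t\in I}\operatorname{dist}(t,\partial I)^2g(t)\to+\infty.
\]
We omit the index of the sequence. All limits and symbols $o(\cdot)$ refer to this index, and all assertions are made for large values of it. We shall find a vertex whose density reaches zero in $I$.

\smallskip
\textbf{Step~1: Choice of the time and of the vertex.}\\
After a translation, the maximum is attained at $t=0$. Set $K\coloneqq g(0)\ge N^2$. For $|t|\le N/(2\sqrt K)$ we have $t\in I$ and $g(t)\le4K$, so Lemma~\ref{lem:point} applies at these times.

Let $|t|\le N/(4\sqrt K)$ and $y\in X$. By~\eqref{eq:p2}, we have $\ddot\rho_y\le CK/\lambda(\rho_y(t))$ at those of the above times at which $\rho_y\le\rho_y(t)$. The corresponding length $h$ in Lemma~\ref{lem:glaeser} is at most $C/\sqrt K\le N/(4\sqrt K)$. Therefore
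\begin{equation}\label{eq:speedlog}
\dot\rho_y^2\le\frac{CK\rho_y}{\lambda(\rho_y)}\quad\text{for all }y\in X\text{ and }|t|\le\frac{N}{4\sqrt K}.
\end{equation}

Let $x$ be a vertex that attains the maximum in $g(0)$, and set
\[
r\coloneqq\rho_x(0),\qquad M\coloneqq M_x(0),\qquad L\coloneqq L_x(0),\qquad\kappa\coloneqq k_x(0)=\frac K{\sqrt M}.
\]
Note that $\kappa\to+\infty$. Our hypotheses are invariant under $(\rho,\phi,f)(t)\mapsto(\rho,-\phi,f)(-t)$, so we may assume that
\begin{equation}\label{eq:down}
\dot\rho_x(0)\le0.
\end{equation}
By~\eqref{eq:p1}, the functions $\sqrt{\rho_y}$ are $C\sqrt K$-Lipschitz in the time range of~\eqref{eq:speedlog}. Hence there is $c_0>0$ such that the interval $J\coloneqq\{|t|\le c_0\sqrt{M/K}\}$ lies in that range and
\begin{equation}\label{eq:J}
M/2\le M_x\le2M,\qquad k_x\le C\kappa\qquad\text{in }J.
\end{equation}
Along a subsequence, one of the following alternatives holds:
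\begin{itemize}
\item[(B)] $b(r)\ge\kappa/2$;
\item[(E)] $a_{xy}(0)\psi_{xy}(0)^2\ge c\kappa$ for some $y\sim x$.
\end{itemize}

\smallskip
\textbf{Step~2: The vertex $x$ is almost empty.}\\
We claim that
\begin{equation}\label{eq:rsmall}
\kappa\,rL\le CM.
\end{equation}
In case (E), this follows from~\eqref{eq:w2} and~\eqref{eq:hyp}. Consider case (B). At the times in $J$ at which $\rho_x\le2r$, we have $|\dot\rho_x|\le C\theta(2r,2M)\le CM/L$. Thus $\rho_x\le2r$ on an interval $[0,T]$ with
\[
T=c\min\big\{rL/M,\sqrt{M/K}\big\}.
\]
There $k_x\ge b(2r)\ge\kappa/16$, so $\kappa T\le16\Lambda$ by~\eqref{eq:hyp}. Since $\kappa\sqrt{M/K}=\sqrt K\to+\infty$, the minimum is attained by the first entry, and~\eqref{eq:rsmall} follows.

In particular, $M/r\to+\infty$ and $L\to+\infty$. We introduce the scales of acceleration and time
\[
A\coloneqq\frac{\kappa M}L=\frac{K\sqrt M}{L},\qquad\tau\coloneqq\sqrt{\frac rA}.
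\]
By~\eqref{eq:rsmall}, we have $\tau^2\le C/\kappa^2=CM/K^2=o(M/K)$. Fix $\Gamma>0$, to be chosen in Step~5. Then $[-\tau,(\Gamma+1)\tau]\subset J$, and we define
\[
S\coloneqq\{t\in[0,\Gamma\tau]:\rho_x(t)\le r\}.
\]
The constants below do not depend on $\Gamma$. Its value only affects how far along the sequence we have to go.

\smallskip
\textbf{Step~3: The force persists.}\\
We claim that
\begin{equation}\label{eq:persist}
k_x\ge c\kappa\quad\text{in }S.
\end{equation}
In case (B), this holds because $b$ is non-increasing. In case (E), set $r_1\coloneqq\rho_y(0)\le M$ and $p\coloneqq|\psi_{xy}(0)|\le\Lambda$. Since $a(r_1/r)\ge c\kappa$, we have $r_1/r\to+\infty$. We write
\[
\ell\coloneqq2+\log(r_1/r)\to+\infty,\qquad\mu\coloneqq2+\log(M/r_1)\le\lambda(r_1).
\]
Then $L=\ell+\log(M/r_1)\le\ell\mu$. Moreover, (E) and~\eqref{eq:asymp} give $r\le Cr_1p^2/(\kappa\ell^2)$. Since $\kappa^2M=K^2$, we obtain
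\begin{equation}\label{eq:tau}
\tau^2=\frac{rL}{\kappa M}\le C\,\frac{r_1\mu\,p^2}{K^2\ell}.
\end{equation}

We first check that $\rho_y$ hardly moves. As long as $\rho_y\in[r_1/2,2r_1]$, estimates~\eqref{eq:speedlog} and~\eqref{eq:tau} give
\[
\tau^2\dot\rho_y^2\le C\tau^2\frac{Kr_1}{\lambda(r_1)}\le\frac{Cr_1^2}{K}=o(r_1^2).
\]
Hence $\rho_y\in[r_1/2,2r_1]$ in all of $[0,\Gamma\tau]$.

Next we check that $\psi_{xy}$ hardly moves. In $[0,\Gamma\tau]$ we have $\rho_y\ge r$, and so $b(\rho_y)\le b(r)\le\kappa$. Using~\eqref{eq:J} for $k_x$ and~\eqref{eq:p1} for $e_y$, we get
\[
|\dot\psi_{xy}|\le k_x+k_y+2R\le C\big(\kappa+K^{2/3}r_1^{-1/3}\big).
\]
Therefore, by~\eqref{eq:tau},
\[
\tau^2\dot\psi_{xy}^2\le\frac{Cp^2}{\ell}\Big(\frac{r_1}M\,\mu+K^{-2/3}r_1^{1/3}\lambda(r_1)\Big)\le\frac{Cp^2}\ell=o(p^2).
\]
Thus $|\psi_{xy}|\ge p/2$ in $[0,\Gamma\tau]$. In $S$ we also have $\rho_y/\rho_x\ge r_1/(2r)$, so $a_{xy}\ge a_{xy}(0)/2$ by~\eqref{eq:a}. Together with (E), this proves~\eqref{eq:persist}.

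\smallskip
\textbf{Step~4: The density at $x$ is concave.}\\
We claim that
\begin{equation}\label{eq:concave}
\ddot\rho_x\le-cK\Omega_x\quad\text{in }S.
\end{equation}
At the times in $J$ at which $\rho_x\le r$, we have $L_x\ge L/2$ by~\eqref{eq:J}, and hence $|\ddot\rho_x|\le CA$ by~\eqref{eq:p2}. We may take $C\ge1$ here. Then Lemma~\ref{lem:glaeser} applies at every point of $S$ with $h\le\tau$, and it gives
\begin{equation}\label{eq:slow}
\dot\rho_x^2\le CA\rho_x\quad\text{in }S.
\end{equation}

Fix $t\in S$. All the estimates that follow are uniform in $t$. We call a neighbor $z$ of $x$ \emph{light} if $\rho_z\le\sqrt{\rho_xM_x}$ at time $t$, and \emph{heavy} otherwise.

If $z$ is light, then
\[
\omega_{xz}\le(\rho_xM_x)^{1/4}=\Omega_xL_x\exp\big(-(L_x-2)/4\big)=o(\Omega_x).
\]
By~\eqref{eq:p2}, it follows that $\dot V_{xz}=o(K\Omega_x)$.

If $z$ is heavy, then $\rho_x/\rho_z\le\sqrt{\rho_x/M_x}=o(1)$, so that $b(\rho_z)\le(\rho_x/\rho_z)^3k_x=o(\kappa)$. Moreover, $\theta_{xz}\le C\sqrt{\rho_z}\,\Omega_x$ by~\eqref{eq:w1}. Using~\eqref{eq:p1}, \eqref{eq:p3}, \eqref{eq:J} and~\eqref{eq:slow}, we obtain
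\begin{align*}
\theta_{xz}\big(b(\rho_z)+|f_x-f_z|\big)&\le C\sqrt M\,\Omega_x\,o(\kappa),\\
\theta_{xz}\,e_z&\le C\rho_z^{1/6}K^{2/3}\Omega_x,\\
|a_{xz}\psi_{xz}\dot\rho_x|&\le C\sqrt{\kappa A}\;\Omega_x=CL^{-1/2}K\Omega_x,\\
|a_{zx}\psi_{xz}\dot\rho_z|&\le C\sqrt K\,\Omega_x.
\end{align*}
Each right-hand side is $o(K\Omega_x)$. By~\eqref{eq:Vdot}, we thus have $\dot V_{xz}=-\theta_{xz}k_x+o(K\Omega_x)$.

Summing over all neighbors, we find
\[
\ddot\rho_x=-k_x\sum_{z\text{ heavy}}Q_{xz}\theta_{xz}+o(K\Omega_x).
\]
Since $M_x>\rho_x$, the maximum $M_x$ is attained at a heavy neighbor $z$. For this neighbor, $\theta_{xz}\ge c\sqrt M\,\Omega_x$ by~\eqref{eq:w1} and~\eqref{eq:J}. Now~\eqref{eq:persist} yields~\eqref{eq:concave}.

\smallskip
\textbf{Step~5: Conclusion.}\\
We have $0\in S$. By~\eqref{eq:down} and~\eqref{eq:concave}, the function $\rho_x$ is strictly decreasing for small $t>0$, and it stays concave as long as $\rho_x\le r$ and $t\le\Gamma\tau$. Hence $S=[0,\Gamma\tau]$, and $\rho_x$ is concave and decreasing on this interval.

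While $\rho_x\ge r/2$, we have $L_x\le2L$ by~\eqref{eq:J}. At such times~\eqref{eq:concave} gives $\ddot\rho_x\le-c_1A$, with $c_1>0$ independent of $\Gamma$. We choose $\Gamma\coloneqq2/\sqrt{c_1}$ and set $t_1\coloneqq\Gamma\tau/2$. Since $c_1At_1^2/2=r/2$, we have $\rho_x(t_1)\le r/2$. By concavity,
\[
\rho_x(2t_1)\le2\rho_x(t_1)-\rho_x(0)\le0.
\]
This contradicts $\rho(2t_1)\in\PP_+$.
\end{proof}

\section{Convergence of the penalized curves and optimality}\label{sec:limit}

\subsection{Second-order regularity of geodesics}

We return to the minimizers of Section~\ref{sec:pen}. In this subsection, constants depend on $(X,Q,\pi)$ and $\delta$, but neither on $\varepsilon$ nor on the geodesic $\rho^*$.

\begin{lemma}\label{lem:unif}
The solution in Lemma~\ref{lem:EL} satisfies, for all $x\sim y$,
\begin{equation}\label{eq:unif}
k_x\le\frac C{\sqrt{M_x}},\qquad\dot\rho_x^2\le C\rho_x,\qquad|\ddot\rho_x|\le\frac C{\lambda(\rho_x)},\qquad|\dot V_{xy}|\le\frac C{\lambda(m_{xy})}\qquad\text{in }I_\delta.
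\end{equation}
Moreover,
\begin{equation}\label{eq:mod}
|\dot V_{xy}(t)-\dot V_{xy}(s)|\le\frac C{\log(2/|t-s|)}\quad\text{for all distinct }s,t\in I_\delta.
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:BV}, the hypotheses~\eqref{eq:hyp} hold in $I_{\delta/2}$. Proposition~\ref{prop:key} then gives $g\le C$ in $I_\delta$, and~\eqref{eq:unif} follows from Lemma~\ref{lem:point} and~\eqref{eq:w1}.

To prove~\eqref{eq:mod}, we first bound $\dot k_x$ in terms of $\rho_x$ alone. Let $z\sim x$. Since $M_x,M_z\ge\rho_x$, we have $k_x,k_z\le C\rho_x^{-1/2}$. Hence $|\dot\psi_{xz}|\le C/\rho_x$. We also have
\begin{equation}\label{eq:neighbor}
\psi_{xz}^2\,\frac{|\dot\rho_z|}{\rho_z}\le\frac C{\rho_x}.
\end{equation}
This is clear if $\rho_z\ge\rho_x$. If $\rho_z<\rho_x$, then $a_{zx}\ge c\sqrt{\rho_x/\rho_z}$ by~\eqref{eq:asymp}. So $\psi_{xz}^2\le Ck_z/a_{zx}\le C\sqrt{\rho_z}/\rho_x$, and~\eqref{eq:neighbor} follows from $|\dot\rho_z|\le C\sqrt{\rho_z}$.

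By~\eqref{eq:a} and~\eqref{eq:w2},
\[
|\dot a_{xz}|\le a_{xz}\Big(\frac{|\dot\rho_x|}{\rho_x}+\frac{|\dot\rho_z|}{\rho_z}\Big),\qquad a_{xz}\le\frac C{\rho_x}.
\]
These estimates give $|\dot e_x|\le C\rho_x^{-2}$. The time derivative of $b(\rho_x)$ is bounded by $3k_x|\dot\rho_x|/\rho_x\le C/\rho_x$. Thus $|\dot k_x|\le C\rho_x^{-2}$ for every $x\in X$.

Now fix $x\sim y$ and write $m\coloneqq m_{xy}$. We have shown that, in $I_\delta$,
\[
k_x+k_y+a_{xy}+a_{yx}+|\dot\theta_{xy}|+|\dot\psi_{xy}|\le\frac Cm,\qquad|\dot k_x|+|\dot k_y|+|\dot a_{xy}|+|\dot a_{yx}|\le\frac C{m^2}.
\]
The functions $\theta_{xy}$, $\psi_{xy}$, $\dot\rho$ and $\ddot\rho$ are bounded there. So is $\dot f=\dot\rho-\dot\rho^*$, by~\eqref{eq:Vsmall}. Differentiating~\eqref{eq:Vdot}, we obtain $|\ddot V_{xy}|\le Cm^{-2}$. Lemma~\ref{lem:glue}, applied to $F=\dot V_{xy}$ with $\gamma=1$, proves~\eqref{eq:mod}.
\end{proof}

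\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assertion (i) is Proposition~\ref{prop:C1}. Let $\rho^*$ be a geodesic, and let $(\rho^\varepsilon,V^\varepsilon,\phi^\varepsilon)$ be given by Lemmas~\ref{lem:pen} and~\ref{lem:EL}.

By Proposition~\ref{prop:BV}, Lemma~\ref{lem:unif} and the Ascoli--Arzel\`a theorem, the family $V^\varepsilon$ is precompact in $C^1(I_\delta)$. Lemma~\ref{lem:pen} identifies the limit, so
\[
V^\varepsilon\to V^*\ \text{in }C^1(I_\delta),\qquad\rho^\varepsilon\to\rho^*\ \text{in }C^2(I_\delta)\qquad\text{as }\varepsilon\to0^+.
\]
Since $\ddot\rho^\varepsilon=\D\dot V^\varepsilon$ and $\lambda(\alpha)\asymp1+|\log\alpha|$ on $(0,R]$, assertion (ii) follows from~\eqref{eq:unif} and~\eqref{eq:mod}.

Conservation of mass and~\eqref{eq:unif} give
\[
\Big|\frac{\dd^2}{\dd t^2}\Ent(\rho^\varepsilon)\Big|=\Big|\sum_x\pi_x\Big(\ddot\rho^\varepsilon_x\log\rho^\varepsilon_x+\frac{(\dot\rho_x^\varepsilon)^2}{\rho_x^\varepsilon}\Big)\Big|\le C\quad\text{in }I_\delta.
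\]
Since $\Ent(\rho^\varepsilon)\to\Ent(\rho^*)$ uniformly, this proves (iii).

For (iv), we add a constant to $\phi^\varepsilon$ so that one of its components vanishes at $t=1/2$. By Proposition~\ref{prop:BV} and the connectedness of the graph, $\phi^\varepsilon$ is bounded in $W^{1,1}(I_\delta)$ for every $\delta$. By Helly's theorem, a subsequence converges pointwise in $(0,1)$ to some $\phi$. The components of $\phi$ are non-increasing, because $\dot\phi^\varepsilon_x\le\rho_x^\varepsilon-\rho_x^*\to0$ uniformly. The first equation in~\eqref{eq:Ham} passes to the limit at every time.

The bound on $k_x$ in~\eqref{eq:unif} shows that $\phi_x$ is locally Lipschitz on $\{M_x>0\}$, and that the convergence is locally uniform there. On $\{\rho_x^*>0\}$, this applies to $x$ and to all its neighbors. On that set $b(\rho_x^\varepsilon)\to0$ locally uniformly. Since $a$ is continuous on $[0,+\infty)$, we conclude that $\dot\phi_x^\varepsilon$ converges locally uniformly on $\{\rho_x^*>0\}$ to the right-hand side of the second equation in~\eqref{eq:Ham}.
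\end{proof}

\subsection{Optimality of the estimates}

The examples rest on a solution of~\eqref{eq:Ham} that leaves the boundary tangentially.

\begin{lemma}\label{lem:takeoff}
Let $x\sim y\sim z$, with $z\ne x$ and $z\not\sim x$. Let $\rho^0\in\PP$ vanish at $x$ and be constant on $X\setminus\{x\}$, and let $\phi^0=\pm\mathbf1_{\{z\}}$. Then there are $T\in(0,1)$ and a Lipschitz curve $(\rho,\phi)$ on $[0,T]$, starting from $(\rho^0,\phi^0)$, such that in $(0,T]$ we have $\rho\in\PP_+$, the system~\eqref{eq:Ham} holds, and
\begin{equation}\label{eq:takeoff}
\rho_x(t)\asymp\frac{t^2}{\log(2/t)}.
\end{equation}
\end{lemma}

\begin{proof}
For small $\eta>0$, we solve~\eqref{eq:Ham} with initial datum $((1-\eta)\rho^0+\eta\mathbf1,\phi^0)$. The second equation reads $\dot\phi=-e$. Let $c_*\in(0,1)$ be a constant to be fixed, and consider the conditions
\begin{equation}\label{eq:boot}
\rho_v\ge\tfrac12\ \text{ for all }v\ne x,\qquad|\phi_v-\phi_v^0|\le\tfrac14\ \text{ for all }v\in X,\qquad e_x\le c_*.
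\end{equation}
They hold strictly at $t=0$, because $\phi^0$ vanishes at $x$ and at its neighbors.

As long as~\eqref{eq:boot} holds, we have the following bounds, with constants independent of $\eta$ and $c_*$. First, $|\dot\rho|+|\dot\phi|\le C$. Second, $e_y\ge c$, since $|\psi_{yz}|\ge1/2$. Third, by~\eqref{eq:asymp}, for all $v\sim x$,
\[
\theta_{xv}\asymp\frac1{\lambda(\rho_x)},\qquad a_{xv}\le\frac C{\rho_x\lambda(\rho_x)^2}.
\]
For $v\sim x$ we also have $\psi_{xv}(t)=\int_0^t(e_v-e_x)\,\dd s$. Hence $|\psi_{xv}|\le Ct$, and
\[
(c-Cc_*)\,t\le\lambda(\rho_x)\dot\rho_x\le Ct.
\]
We fix $c_*$ so small that $\lambda(\rho_x)\dot\rho_x\asymp t$. The function $G(\alpha)\coloneqq\alpha(\lambda(\alpha)+1)$ has derivative $\lambda$, so
\begin{equation}\label{eq:G}
G(\rho_x(t))-G(\eta)\asymp t^2,\qquad\eta\le\rho_x(t)\le\eta+Ct^2.
\end{equation}
In particular, $t^2\le C\rho_x\lambda(\rho_x)$, and therefore
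\[
e_x\le\frac{Ct^2}{\rho_x\lambda(\rho_x)^2}\le\frac C{\lambda(\rho_x)}.
\]

Consequently, there is $T>0$, independent of small $\eta$, such that none of the inequalities~\eqref{eq:boot} becomes an equality in $[0,T]$. Since $\rho_x\ge\eta$, the solution exists on $[0,T]$, and it is $C$-Lipschitz there. A subsequence converges uniformly as $\eta\to0^+$. By~\eqref{eq:G}, the limit satisfies $G(\rho_x(t))\asymp t^2$, which gives~\eqref{eq:takeoff}. Thus the limit is positive for $t>0$, and it solves~\eqref{eq:Ham} in $(0,T]$.
\end{proof}

To recognize geodesics we use the verification argument of~\cite[Proposition~3.10]{GLM19}.

\begin{lemma}\label{lem:calib}
Let $(\rho,\phi)\colon[-T,T]\to\PP\times\R^X$ be Lipschitz and satisfy the first equation in~\eqref{eq:Ham} a.e. Assume that, for a.e.\ $t$,
\begin{equation}\label{eq:HJ}
\ip{\dot\phi,\sigma}+H(\sigma,\phi)\le0\quad\text{for all }\sigma\in\PP,\quad\text{with equality for }\sigma=\rho(t).
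\end{equation}
Then $\rho$, affinely reparametrized on $[0,1]$, is a geodesic.
\end{lemma}

\begin{proof}
Let $(\sigma,U)$ be a competitor on $[-T,T]$ with the same endpoints. By~\eqref{eq:young} with $\gamma=1$ and by~\eqref{eq:HJ},
\[
\frac{\dd}{\dd t}\ip{\phi,\sigma}=\ip{\dot\phi,\sigma}+\iip{\D^*\phi,U}\le\frac12\A(\sigma,U).
\]
Equality holds for $\sigma=\rho$ and $U_{xy}=\theta_{xy}\psi_{xy}$. Integrating in time, we see that this pair minimizes the action.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\textbf{Step~1: Assertion (i).}\\
Let $X=\{x,y\}$, and let $\rho$ be a geodesic with $\rho_x(0)=0$ and $\rho(1)=\mathbf1$. It is injective, so $\rho_x$ is strictly increasing and $\rho_y\ge1$. By~\eqref{eq:speed} and Proposition~\ref{prop:C1}, we have $\dot\rho_x=c\sqrt{\theta_{xy}}\asymp\lambda(\rho_x)^{-1/2}$ in $[0,1]$. In particular, $\dot\rho_x(0)=0$. Since $\dot\rho_x\ge c\sqrt{\rho_x}$, we also have $\rho_x(h)\ge ch^2$. Hence $\dot\rho_x(h)\ge c/\sqrt{\log(2/h)}$.

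\smallskip
\textbf{Step~2: Assertion (ii).}\\
A connected non-complete graph contains vertices $x,y,z$ as in Lemma~\ref{lem:takeoff}. On $[0,T]$ we take the solution with $\phi^0=\mathbf1_{\{z\}}$. On $[-T,0]$ we take $(\tilde\rho(-t),-\tilde\phi(-t))$, where $(\tilde\rho,\tilde\phi)$ is the solution with $\phi^0=-\mathbf1_{\{z\}}$. The resulting pair is Lipschitz. For $t\ne0$ it has positive density and solves~\eqref{eq:Ham}, so~\eqref{eq:HJ} holds by~\eqref{eq:He}.

By Lemma~\ref{lem:calib}, we obtain a geodesic with endpoints in $\PP_+$ and midpoint $\rho^0$. It is $C^2$ near the midpoint by Theorem~\ref{thm:main}. In the parametrization on $[-T,T]$, estimate~\eqref{eq:takeoff} gives $\rho_x(0)=\dot\rho_x(0)=\ddot\rho_x(0)=0$. Taylor's formula then yields
\[
\sup_{|t|\le h}|\ddot\rho_x(t)-\ddot\rho_x(0)|\ge\frac{2\rho_x(h)}{h^2}\ge\frac c{\log(2/h)}.
\]

\smallskip
\textbf{Step~3: Assertion (iii).}\\
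Let $y$ be the only neighbor of $x$. Since $|X|\ge3$, the vertex $y$ has another neighbor $z$. On $[0,T]$ we again take the solution of Lemma~\ref{lem:takeoff}. For $t\le0$, we solve~\eqref{eq:Ham} on the graph $X\setminus\{x\}$, backwards from the restriction of $(\rho^0,\phi^0)$. This solution is smooth and positive on $[-T,0]$, after reducing $T$ if necessary. We extend it to $X$ by $\rho_x\coloneqq0$ and $\phi_x\coloneqq\phi_y$.

For $t<0$ the edge between $x$ and $y$ does not contribute to $H$. By~\eqref{eq:He} on $X\setminus\{x\}$,
\[
\ip{\dot\phi,\sigma}+H(\sigma,\phi)\le\pi_x\sigma_x\dot\phi_y\le0,
\]
with equality for $\sigma=\rho(t)$. Thus Lemma~\ref{lem:calib} applies, and $\rho$ is a geodesic.

For $v\ne x$, the function $\rho_v\log\rho_v$ is $C^2$ near $t=0$ by Theorem~\ref{thm:main}. The remaining term $\rho_x\log\rho_x$ vanishes for $t\le0$, and by~\eqref{eq:takeoff} it is at most $-ct^2$ for small $t>0$. Hence it is not twice differentiable at $t=0$, and neither is $\Ent\circ\rho$.
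\end{proof}

\end{document}
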